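\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\Delta}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cleq}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\aside}[1]{\par\smallskip{\small\noindent[#1]\par}\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\title{Modular forms modulo $2$: a direct computation of the order of
nilpotence of the Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Nicolas and Serre determined the order of nilpotence $g(f)$ of a level~1
modular form $f$ modulo $2$ from the binary digits of its exponents as a
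polynomial in $\D$. The hard step is to find the dominant terms of
$T_3|\D^k$ and $T_5|\D^k$, which earlier proofs do by induction on $k$, with
many cases. We read off both terms at once from a closed formula, using only
the fact that a carry in a binary addition lowers a suitable size function.
This gives a short and complete proof of the theorem, and of the bound
$g(f)<\frac32\sqrt d$ for $f$ of degree $d\geq1$.\par}

\section{Introduction}

Let
\[
\D=\D(q)=\sum_{m\geq0}q^{(2m+1)^2}\in\F_2[[q]]
\]
be the reduction of the discriminant form $q\prod_{n\geq1}(1-q^n)^{24}$. The
ring of modular forms modulo $2$ of level 1 is $\F_2[\D]$ (cf.\
\cite{Ser,SwD}). If $f\neq0$ is a sum of odd powers $\D^k$, the theorem of
Nicolas and Serre \cite{NS} says that the longest product of Hecke operators
$T_p$ ($p$ odd) not annihilating $f$ has length $\max h(k)$, where $h(k)$ is
an explicit function of the binary digits of $k$. It also exhibits such a
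product, made of $T_3$ and $T_5$. We prove it below (Theorem~\ref{main}) in
the full five-part form of \cite[Th.~5.1]{Nic}.

The original proof, written out in \cite{Nic}, studies $T_3|\D^k$ and
$T_5|\D^k$ separately, by induction on $k$. Gerbelli-Gauthier \cite{GG}
shortened these inductions by using Frobenius powers of the linear
recurrences satisfied by the two sequences (see the accounts in
\cite{Med,Mon}). Monsky \cite{Mon} simplified her argument further in the
case of $T_3$. With the same technique and a digit function that goes back to
Bella\"iche, Medvedovsky \cite{Med} obtained a short proof of a sublinear
upper bound, though not of the exact value.

Here $T_3$ and $T_5$ are treated together, with no induction on $k$ and no
table of initial values. We write $T_p|\D^k$ as a sum of coefficients of
explicit polynomials in two variables (\S\ref{sec-formula}). One inequality
bounds all the terms of this sum, and at most one term gives equality
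(\S\ref{sec-dom}).

Several ingredients are taken from \cite{NS,Nic}: the code and its ordering,
the modular equations, the multiple of degree $16$ of the equation for $p=5$,
the subadditivity of the code, and the use of commutativity to pass from
$T_3,T_5$ to all the $T_p$. Everything we need about them is proved again.
The new points are to expand in the variable $z=\D(q)+\D(q^p)$, and to measure
the monomials in $\D$ and $z$ by a version of the code in which the units
digit counts for one half. Apart from the basic theory of modular forms, the
only result we quote is Sturm's bound.

\section{Preliminaries}

\subsection{The spaces $\cf$ and $\cf_i$}

We write $\cf$ for the $\F_2$-span of the odd powers of $\D$. For an odd class
$i$ modulo $8$, we write $\cf_i$ for the span of the $\D^k$ with
$k\equiv i\pmod 8$. The series $\D^k$ begins with $q^k$ and involves only
powers $q^n$ with $n\equiv k\pmod8$. Hence a polynomial in $\D$ lies in
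$\cf_i$ if and only if its expansion involves only powers $q^n$ with
$n\equiv i\pmod 8$.

\subsection{Hecke operators}

For $p$ an odd prime, the operator $T_p$ is given by
\begin{equation}\label{Tp}
T_p\Big|\sum_{n\geq0} c(n)q^n=\sum_{n\geq0} c(pn)q^n+\sum_{n\geq0} c(n)q^{pn}.
\end{equation}
It is classical that the $T_p$ preserve $\F_2[\D]$ (cf.\ \cite{Ser}). By
\eqref{Tp}, they commute with each other and with squaring, and
\begin{equation}\label{basic}
T_p(\cf_i)\subset\cf_{pi},\qquad T_p|1=0,\qquad T_p|\D=0.
\end{equation}
The last equality holds because $pn$ is an odd square exactly when $n$ is $p$
times an odd square. In particular $T_p$ preserves $\cf$.

\subsection{The order of nilpotence}

For $f\in\F_2[\D]$, $f\neq0$, the \emph{order of nilpotence} $g(f)$ is the
least $g$ such that all products of $g$ operators $T_p$ ($p$ odd, repetitions
allowed) annihilate $f$. We put $g(f)=-\infty$ for $f=0$. Clearly
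\begin{equation}\label{gsum}
g(f_1+f_2)\leq\max(g(f_1),g(f_2)).
\end{equation}
\aside{We do not assume that $g(f)$ is finite. The nilpotence of the $T_p$
will come out of the proof.}

\section{Computation of $T_p|\D^k$: a closed formula}\label{sec-formula}

In this section and the next, $p$ is $3$ or $5$, and $x=\D(q)$.

\begin{lem}\label{modeq}
The series $y=\D(q^p)$ satisfies $(x+y)^{p+1}=xy$.
\end{lem}

\begin{proof}
Sturm's theorem \cite[Th.~1]{Stu} says that a modular form of weight $\kappa$
on $\Gamma_0(p)$ with integer coefficients vanishes modulo $2$ as soon as its
coefficients of index $\leq\kappa(p+1)/12$ are even. The Eisenstein series
$E_4$ is $\equiv1\pmod2$, so $(x+y)^{p+1}+xy$ is the reduction of such a form
of weight $12(p+1)$ (multiply the second term by $E_4^{3(p-1)}$). It is
therefore enough to compare the two sides up to $q^{(p+1)^2}$. For $p=3$,
\[
(x+y)^4\equiv q^4+q^{12}\equiv xy\pmod{q^{17}},
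\]
and for $p=5$,
\[
(x+y)^6\equiv(q^2+q^{10}+q^{18})(q^4+q^{20})\equiv q^6+q^{14}+q^{30}\equiv xy
\pmod{q^{37}}.\qedhere
\]
\end{proof}

Let $z$ be an indeterminate, and let $\langle z^n\rangle A$ denote the
coefficient of $z^n$ in $A$. Define integers $e,d$ and polynomials
$N,Q\in\F_2[x,z]$ by
\begin{equation}\label{data}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|l|l|}
\hline
p&e&d&N&Q\\
\hline
3&1&0&x&xz+x^2\\
5&4&10&xz^{10}+x^2z^5+x^3z^4+x^3&x^4z^4+x^3z+x^4\\
\hline
\end{array}
\end{equation}
In both rows, the first term of $N$ is $xz^d$ and the first term of $Q$ is
$(xz)^e$.

\begin{prop}
For every $k\geq0$,
\begin{equation}\label{formula}
T_p|x^k=\sum_{m\geq0}\ \langle z^{4em+4e-1}\rangle\ N\,Q^m\,(x+z)^k .
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta\in\overline{\F}_2$ have order $p$. Put $y_0=\D(q^p)$ and
$y_i=\D(\zeta^iq^{1/p})$ for $1\leq i\leq p$. These $p+1$ series are distinct,
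and \eqref{Tp} says that $T_p|x^k=\sum_i y_i^k$. Each of them satisfies
$(x+y_i)^{p+1}=xy_i$; for $i\geq1$, replace $q$ by $\zeta^iq^{1/p}$ in
Lemma~\ref{modeq}. So the $z_i=x+y_i$ are the $p+1$ roots of
\[
\Phi(z)=z^{p+1}+xz+x^2 .
\]
Since $\Phi'(z)=x$, we have $x/\Phi=\sum_i1/(z-z_i)$. Expand in powers of
$1/z$. For any polynomial $P$ we have
$\langle z^{-1}\rangle\,P(z)/(z-z_i)=P(z_i)$, and therefore
\begin{equation}\label{residue}
T_p|x^k=\sum_i(x+z_i)^k=\langle z^{-1}\rangle\ \frac{x}{\Phi}\,(x+z)^k .
\end{equation}
For $p=3$ we have $\Phi=z^4+Q$. For $p=5$ we have $x(z^4\Phi+x^2)=N$ and
\[
\Phi\cdot(z^4\Phi+x^2)=z^4(z^{12}+x^2z^2+x^4)+x^2(z^6+xz+x^2)=z^{16}+Q .
\]
In both cases $\deg_zQ<4e$ and
\[
\frac x\Phi=\frac{N}{z^{4e}+Q}=\sum_{m\geq0}\frac{N\,Q^m}{z^{4em+4e}} .
\]
Substituting in \eqref{residue} gives \eqref{formula}, in which only finitely
many terms are nonzero.
\end{proof}

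\aside{Formula \eqref{residue} is a form of the rational generating series of
\cite[\S3]{NS}. The relation $z^{16}+Q=0$, written in terms of $y=x+z$,
occurs in \cite[\S4.5]{Nic}.}

\section{The Hecke operators $T_3$ and $T_5$}

\subsection{The code and the size of an integer}

Let $k=\sum_{i\geq0}\beta_i2^i$, with $\beta_i\in\{0,1\}$. Following
\cite{NS}, put
\[
n_3(k)=\sum_{i\geq0}\beta_{2i+1}2^i,\qquad
n_5(k)=\sum_{i\geq0}\beta_{2i+2}2^i,\qquad h(k)=n_3(k)+n_5(k),
\]
and call $[n_3(k),n_5(k)]$ the \emph{code} of $k$. An odd number is determined
by its code. We define the \emph{size} and the \emph{support} of $k$ by
\[
w(k)=\big[\,n_3(k),\ n_5(k)+\tfrac12\beta_0\,\big]\in\Q^2,\qquad
\cs(k)=\{2^i:\ i\geq0,\ \beta_i=1\}.
\]
\aside{Unlike the support used in \cite{Nic}, ours contains $1$ when $k$ is
odd.}

\noindent Thus $w(1),w(2),w(4),w(8),\ldots$ are
$[0,\frac12],[1,0],[0,1],[2,0],\ldots$, and
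\[
w(k)=\sum_{s\in\cs(k)}w(s),\qquad w(4k)=2w(k).
\]
Write $[a,b]\prec[a',b']$ if $a+b<a'+b'$, or if $a+b=a'+b'$ and $b<b'$. This
is a total order on $\Q^2$, compatible with addition. For $k$ and $\ell$ odd,
$w(k)\prec w(\ell)$ means exactly that $\ell$ \emph{dominates} $k$ in the
sense of \cite{NS}. From $0\prec w(1)\prec w(2)\prec w(4)$ we get, for every
power $s$ of $2$,
\begin{equation}\label{chain}
0\prec w(s)\prec w(2s)\prec w(4s)=2w(s).
\end{equation}

\begin{lem}\label{carry}
We have $w(k_1+\dots+k_r)\cleq w(k_1)+\dots+w(k_r)$, with equality if and only
if the supports $\cs(k_i)$ are pairwise disjoint.
\end{lem}

\begin{proof}
List the elements of all the $\cs(k_i)$, with repetitions. As long as some $s$
occurs twice, replace two copies of $s$ by one copy of $2s$. By \eqref{chain},
each such carry strictly lowers the total size. The process ends with the list
$\cs(k_1+\dots+k_r)$.
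\end{proof}

\subsection{The function $w$ for polynomials}

Give the monomial $x^az^b$ the size $w(a)+w(b)$. By Lemma~\ref{carry}, the
size of a product of monomials is at most the sum of their sizes. Equality
holds if and only if no carry occurs in adding the exponents of $x$ or those
of $z$. We write $o(\lambda)$ for any polynomial, possibly zero, all of whose
monomials have size $\prec\lambda$.

\begin{lem}\label{factors}
The three factors in \eqref{formula} have the following form.
\begin{enumerate}
\item[\rm(i)] $N=xz^d+o\big(w(1)+w(d)\big)$.
\item[\rm(ii)] $Q^m=(xz)^{em}+o\big(w(4em)\big)$, and $(xz)^{em}$ has size
$w(4em)$.
\item[\rm(iii)] $(x+z)^k$ is the sum of the monomials $x^{k-n}z^n$ with
$\cs(n)\subset\cs(k)$, and each of them has size $w(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $p=3$ there is nothing to prove. For $p=5$ the four monomials of $N$
have sizes $w(11)$, $w(7)$, $w(7)$, $w(3)$, and $w(3)\prec w(7)\prec w(11)$ by
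\eqref{chain}.

(ii) The size of $(xz)^{em}$ is $2w(em)=w(4em)$. Let $s$ be a power of $2$.
Then
\[
Q^s=(xz)^s+x^{2s}\quad(p=3),\qquad
Q^s=(xz)^{4s}+x^{3s}z^s+x^{4s}\quad(p=5).
\]
The monomial $x^{3s}z^s$ has size $w(2s)+2w(s)=w(2s)+w(4s)$. So \eqref{chain}
gives $Q^s=(xz)^{es}+o(w(4es))$ in both cases. Now take the product over
$s\in\cs(m)$.

(iii) Expand $(x+z)^k=\prod_{s\in\cs(k)}(x^s+z^s)$.
\end{proof}

\subsection{The dominant term of $T_p|\D^k$}\label{sec-dom}

Note that $w(p-1)$ is $[1,0]$ for $p=3$ and $[0,1]$ for $p=5$.

\begin{prop}\label{key}
Let $p=3$ or $5$, let $k\geq1$ be odd, and put $\lambda=w(k)-w(p-1)$.
\begin{enumerate}
\item[\rm(i)] If $n_p(k)=0$, then $T_p|x^k=o(\lambda)$.
\item[\rm(ii)] If $n_p(k)\geq1$, then $T_p|x^k=x^{k'}+o(\lambda)$, where
$w(k')=\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply out \eqref{formula}. We get one term $x^j$ for each choice of an
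integer $m\geq0$ and of a monomial in each of $N$, $Q^m$, $(x+z)^k$ such that
the product of the three monomials is $x^jz^{4\mu+4e-1}$, where $\mu=em$. The
number $4\mu$ is a multiple of $4e$, and $4e-1$ is $3=0+1+2$ or $15=10+1+4$.
Hence, with $\sqcup$ denoting disjoint union,
\begin{equation}\label{supp}
\cs(4\mu+4e-1)=\cs(4\mu)\sqcup\cs(d)\sqcup\{1,p-1\}.
\end{equation}
Compare the size of the product with the sizes of its factors. By
Lemma~\ref{factors},
\[
w(j)+w(4\mu)+w(d)+w(1)+w(p-1)\ \cleq\ \big(w(1)+w(d)\big)+w(4\mu)+w(k),
\]
that is, $w(j)\cleq\lambda$.

It remains to count the choices that give equality. They are those in which
the three monomials are
\[
xz^d,\qquad x^\mu z^\mu,\qquad x^{k-n}z^n\quad\text{with }\cs(n)\subset\cs(k),
\]
and are multiplied without carry. By \eqref{supp}, the exponents of $z$ add up
to $4\mu+4e-1$ without carry if and only if
\begin{equation}\label{condz}
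\cs(\mu)\sqcup\cs(n)=\cs(4\mu)\sqcup\{1,p-1\}.
\end{equation}
The exponents of $x$ add without carry if and only if
\begin{equation}\label{condx}
\{1\},\quad\cs(\mu),\quad\cs(k)\setminus\cs(n)\quad\text{are pairwise disjoint.}
\end{equation}
Put $s_i=(p-1)4^i$. By \eqref{condx}, $1\notin\cs(\mu)$. So by \eqref{condz},
every element of $\cs(\mu)$ other than $s_0$ is four times an element of
$\cs(\mu)$. This forces the first of the following equalities, for some
$v\geq0$, and \eqref{condz} then gives the second:
\[
\cs(\mu)=\{s_0,\dots,s_{v-1}\},\qquad\cs(n)=\{1,s_v\}.
\]
Conversely, for each $v\geq0$, this pair $(\mu,n)$ satisfies \eqref{condz},
and $e$ divides $\mu$. As $k$ is odd, the two remaining conditions,
$\cs(n)\subset\cs(k)$ and \eqref{condx}, amount to
\[
s_v\in\cs(k),\qquad s_0,\dots,s_{v-1}\notin\cs(k).
\]
Now $n_p(k)$ is the sum of the $2^i$ for which $s_i\in\cs(k)$. So there is no
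such $v$ if $n_p(k)=0$, and there is exactly one if $n_p(k)\geq1$.
\end{proof}

\aside{The exponent found is $k'=k-s_v+s_0+\dots+s_{v-1}$: one subtracts $1$
from $n_p(k)$ in base $2$, borrowing across $v$ places. For instance, $p=5$
and $k=17$, of code $[0,2]$, give $v=1$ and $k'=5$, of code $[0,1]$.}

\section{Determination of the order of nilpotence}

\subsection{Computation of the order of nilpotence}

Let $f=\D^{m_1}+\dots+\D^{m_r}$ be a nonzero element of $\cf$, with
$w(m_1)\succ\dots\succ w(m_r)$. As in \cite{NS}, we call $m_1$ the
\emph{dominant exponent} of $f$ and put $h(f)=h(m_1)=\max_ih(m_i)$. For $f=0$
we put $h(f)=-\infty$. Since $1$ is the only odd number with code $[0,0]$,
\begin{equation}\label{h0}
h(f)=0\iff f=\D.
\end{equation}

\begin{theorem}[Nicolas--Serre]\label{main}
Let $f\in\cf$, $f\neq0$, have dominant exponent $m_1$.
\begin{enumerate}
\item[\rm(i)] $h(T_p|f)\leq h(f)-1$ for $p=3$ and for $p=5$.
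\item[\rm(ii)] If $n_3(m_1)\geq1$, then $T_3|f\neq0$, and the code of its
dominant exponent is $[n_3(m_1)-1,\,n_5(m_1)]$.
\item[\rm(iii)] If $n_5(m_1)\geq1$, then $T_5|f\neq0$, and the code of its
dominant exponent is $[n_3(m_1),\,n_5(m_1)-1]$.
\item[\rm(iv)] $T_3^{n_3(m_1)}T_5^{n_5(m_1)}|f=\D$.
\item[\rm(v)] The inequality in {\rm(i)} holds for every odd prime $p$, and
\[
g(f)=h(f)+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i)--(iii) Let $p=3$ or $5$, and put $\lambda=w(m_1)-w(p-1)$. By
Proposition~\ref{key}, $T_p|\D^{m_i}=o(\lambda)$ for $i\geq2$. Applying the
proposition to $m_1$ as well, we see that all the exponents of $T_p|f$ have
size $\cleq\lambda$, and that one of them has size $\lambda$ if
$n_p(m_1)\geq1$. These exponents are odd, like $m_1$, and the size of an odd
number is its code plus $[0,\frac12]$. This gives the three assertions.

(iv) By repeated use of (ii) and (iii), the form on the left is nonzero and
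its dominant exponent has code $[0,0]$. By \eqref{h0}, it equals $\D$.

(v) Let $p$ be any odd prime. To prove the inequality we may assume
$T_p|f\neq0$. Let $[a,b]$ be the code of the dominant exponent of $T_p|f$, and
put $\varphi=T_3^aT_5^b|f$. The operators commute, so (iv) applied to $T_p|f$
gives $T_p|\varphi=\D$. Since $T_p|\D=0$, the form $\varphi$ is neither $0$
nor $\D$. By \eqref{h0} and (i),
\[
1\leq h(\varphi)\leq h(f)-a-b=h(f)-h(T_p|f),
\]
which is the required inequality. It follows that every product of $h(f)+1$
operators $T_p$ annihilates $f$. By (iv), some product of $h(f)$ of them does
not.
\end{proof}

\begin{coro}
Let $f\in\cf$, $f\neq0$.
\begin{enumerate}
\item[\rm(i)] If $f$ is annihilated by $T_3$ and $T_5$, then $f=\D$.
\item[\rm(ii)] If $p\equiv\pm1\pmod8$, then $g(T_p|f)\leq g(f)-2$.
\end{enumerate}
\end{coro}

\begin{proof}
(i) By parts (ii) and (iii) of the theorem, $h(f)=0$.

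(ii) For $k$ odd, $h(k)\equiv\beta_1+\beta_2\pmod2$, so $h(k)$ is even exactly
when $k\equiv\pm1\pmod8$. By \eqref{basic}, every exponent $j$ of $T_p|\D^k$
thus satisfies $h(j)\equiv h(k)\pmod2$. By part (v) of the theorem,
$h(j)<h(k)$, so $h(j)\leq h(k)-2$. Hence $h(T_p|f)\leq h(f)-2$, and we apply
(v) again.
\end{proof}

\subsection{Estimate of $g(\D^k)$}

\begin{prop}\label{estimate}
For every odd $k\geq1$,
\[
1+\tfrac12\sqrt{k-1}\ \leq\ g(\D^k)\ \leq\ \tfrac32\sqrt{k+1}-1\ <\
\tfrac32\sqrt k .
\]
\end{prop}

\begin{proof}
We have $g(\D^k)=h(k)+1$. Every power $s\geq2$ of $2$ satisfies
$h(s)^2\geq s/4$. So $h(k)^2\geq\sum_{s\in\cs(k-1)}h(s)^2\geq(k-1)/4$, which
is the first inequality.

The second says that $(h(k)+2)^2\leq\frac94(k+1)$. This holds for $k=1$ and
$k=3$. For larger $k$, write $k=4^a\delta+r$ with $a\geq1$,
$\delta\in\{1,2,3\}$ and $0<r<4^a$, and put $u=2^{a-1}$. Then
$h(k)=\delta u+h(r)$. By induction, $h(r)+2\leq\frac32\sqrt{r+1}\leq3u$, so
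\[
(h(k)+2)^2\leq(h(r)+2)^2+\delta u\,(6u+\delta u)
\leq\tfrac94(r+1)+9\delta u^2=\tfrac94(k+1).
\]
The third inequality holds because $\sqrt{k+1}-\sqrt k<\frac12$.
\end{proof}

\begin{coro}
If $f\in\F_2[\D]$ has degree $d\geq1$ in $\D$, then $g(f)<\frac32\sqrt d$.
\end{coro}

\begin{proof}
Each monomial of $f$ is $1$ or $\D^{2^tk}$, with $k$ odd and $k\leq d$. We
have $g(1)=1$ by \eqref{basic}. We have $g(\D^{2^tk})=g(\D^k)$ because the
$T_p$ commute with squaring. The bound now follows from \eqref{gsum} and
Proposition~\ref{estimate}.
\end{proof}

\end{document}
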